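\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\wcS}{\widehat{\mathcal{S}}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\dep}{\mathrm{dep}}
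\newcommand{\wt}{\mathrm{wt}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\numberwithin{equation}{section}

\title[A short proof of the double shuffle relations]{A short proof of the double shuffle relations for truncated $t$-adic symmetric multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M32.}
\keywords{$t$-adic symmetric multiple zeta values, double shuffle relation, multiple harmonic sums.}

\begin{document}

\begin{abstract}
Ono, Seki and Yamamoto proved that the $t$-adic symmetric multiple zeta values are limits of certain finite sums, and that these finite sums already satisfy the double shuffle relations. We give short proofs of both theorems. When $t$ is regarded as an infinitely large integer, the shuffle truncation becomes a single multiple harmonic sum from $0$ to $t$ whose gaps lie in a fixed finite set. The shuffle relation is then one coefficient of the classical product formula for iterated integrals. The convergence of both truncations follows from one telescoping sum.
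\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
By an \emph{index} we mean a possibly empty tuple $\bk=(k_1,\dots,k_r)$ of positive integers. It is \emph{admissible} if $r=0$ or $k_r\ge2$. For tuples of length $r$, addition is componentwise, and we write
\begin{gather*}
\wt(\bk)\coloneqq k_1+\dots+k_r,\qquad \dep(\bk)\coloneqq r,\qquad \overline{\bk}\coloneqq(k_r,\dots,k_1),\\
\bk_{[i]}\coloneqq(k_1,\dots,k_i),\qquad \bk^{[i]}\coloneqq(k_{i+1},\dots,k_r),\\
b\binom{\bk}{\bl}\coloneqq\prod_{j=1}^r\binom{k_j+l_j-1}{l_j},\qquad
\bn^{-\bk}\coloneqq\prod_{j=1}^r n_j^{-k_j}.
\end{gather*}
Throughout, $M$ is a positive integer. For admissible $\bk$, the sum
\[
\zeta_M(\bk)\coloneqq\sum_{0<n_1<\dots<n_r<M}\bn^{-\bk}\qquad(\zeta_M(\varnothing)=1)
\]
converges to the \emph{multiple zeta value} (MZV) $\zeta(\bk)$ as $M\to\infty$. The harmonic and shuffle regularizations $\zeta^*$ and $\zeta^{\sh}$, recalled in \S\ref{subsec:prelim}, extend $\zeta$ to all indices.

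\begin{definition}[$\wcS$-MZVs]\label{def:S}
Let $\bk$ be an index of depth $r$ and let $\bullet\in\{*,\sh\}$. The \emph{$t$-adic symmetric multiple zeta value} ($\wcS$-MZV) of type $\bullet$ is
\[
\zeta^\bullet_{\wcS}(\bk)\coloneqq\sum_{i=0}^r(-1)^{\wt(\bk^{[i]})}\zeta^\bullet(\bk_{[i]})
\sum_{\bl\in\bZ_{\ge0}^{r-i}}b\binom{\bk^{[i]}}{\bl}\zeta^\bullet(\overline{\bk^{[i]}+\bl})\,t^{\wt(\bl)}\in\bR\jump{t}.
\]
\end{definition}

\begin{definition}[Truncated $\wcS$-MZVs {\cite[Definition 1.4]{OSY}}]\label{def:trunc}
With the convention $n_0=n_{r+1}=0$, the two truncations are the following elements of $\bQ\jump{t}$:
\begin{align*}
\zeta^*_{\wcS,M}(\bk)&\coloneqq\sum_{i=0}^r\sum_{\substack{0<n_1<\dots<n_i<M\\ -M<n_{i+1}<\dots<n_r<0}}
\frac{1}{n_1^{k_1}\cdots n_i^{k_i}(n_{i+1}+t)^{k_{i+1}}\cdots(n_r+t)^{k_r}},\\
\zeta^{\sh}_{\wcS,M}(\bk)&\coloneqq\sum_{i=0}^r\sum_{\substack{0<n_1<\dots<n_i\\ n_{i+1}<\dots<n_r<0\\ n_i-n_{i+1}<M}}
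\frac{1}{n_1^{k_1}\cdots n_i^{k_i}(n_{i+1}+t)^{k_{i+1}}\cdots(n_r+t)^{k_r}}.
\end{align*}
\end{definition}

Our purpose is to give short proofs of the two main theorems of Ono, Seki and Yamamoto \cite{OSY}. In their statements, the products $\bk*\bl$ and $\bk\sh\bl$ are formal sums of indices (see \S\ref{subsec:prelim}), to which functions of an index are extended linearly.

\begin{theorem}[Series expression {\cite[Theorem 1.5]{OSY}}]\label{main1}
Let $\bk$ be an index and $\bullet\in\{*,\sh\}$. Then, coefficientwise in $t$,
\[
\lim_{M\to\infty}\zeta^\bullet_{\wcS,M}(\bk)=\zeta^\bullet_{\wcS}(\bk).
\]
\end{theorem}

\begin{theorem}[Double shuffle relation {\cite[Theorem 1.6]{OSY}}]\label{main2}
Let $\bk$ and $\bl$ be indices. Then, for every $M$,
\begin{align}
\zeta^*_{\wcS,M}(\bk*\bl)&=\zeta^*_{\wcS,M}(\bk)\,\zeta^*_{\wcS,M}(\bl),\label{eq:harmonic}\\
\zeta^{\sh}_{\wcS,M}(\bk\sh\bl)&=(-1)^{\wt(\bl)}\sum_{\bl'\in\bZ_{\ge0}^{\dep(\bl)}}
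b\binom{\bl}{\bl'}\zeta^{\sh}_{\wcS,M}(\bk,\overline{\bl+\bl'})\,t^{\wt(\bl')}.\label{eq:shuffle}
\end{align}
\end{theorem}

Modulo any power of $t$, these identities have finitely many terms, so we may let $M\to\infty$ in them. This recovers a theorem of Jarossay.

\begin{corollary}[\cite{J}, {\cite[Theorem 1.3]{OSY}}]\label{cor:DSR}
The relations \eqref{eq:harmonic} and \eqref{eq:shuffle} also hold with $\zeta^\bullet_{\wcS}$ in place of $\zeta^\bullet_{\wcS,M}$.
\end{corollary}

The substantial part of Theorem~\ref{main2} is \eqref{eq:shuffle}. Our proof rests on the observation that
\begin{equation}\label{eq:idea}
\zeta^{\sh}_{\wcS,M}(\bk)=\sum_{\substack{\nu_0=0,\ \nu_{r+1}=t\\ \nu_{j+1}-\nu_j\in E_M\ (0\le j\le r)}}\frac{1}{\nu_1^{k_1}\cdots\nu_r^{k_r}},
\end{equation}
where
\begin{equation}\label{eq:EM}
E_M\coloneqq\{m\mid m\in\bZ,\ 0<m<M\}\cup\{t-m\mid m\in\bZ,\ 0\le m<M\}.
\end{equation}
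The sum over the cut position $i$ has disappeared from \eqref{eq:idea}, and all gaps obey the same condition. Such a sum is a coefficient of one iterated integral, and \eqref{eq:shuffle} follows from the ordinary shuffle product formula and the reflection $\nu\mapsto t-\nu$.

\subsection{Background}
The constant terms of the $\wcS$-MZVs, taken modulo $\pi^2$, are the symmetric MZVs of Kaneko and Zagier \cite{KZ}. They are conjectured to obey the same relations as the finite MZVs $(\zeta_p(\bk)\bmod p)_p$. On the finite side, the shuffle relation has a very short proof: one takes coefficients in a product of two multiple polylogarithms and substitutes $n\mapsto p-n$ (see \cite[Theorem 8.1]{Kan}). Its $p$-adic refinement is due to Seki and to Jarossay (see \cite[Theorem 1.9]{OSY}).

On the symmetric side, the proofs known to us need a further ingredient to handle the sum over $i$. In \cite[\S3]{OSY}, the truncated values are generalized to $2$-colored rooted trees, and \eqref{eq:shuffle} is derived from two contraction rules, a change-of-root formula and an induction by partial fractions. Ono \cite{O} lifted this calculus to the level of words, and Takeyama \cite{T} proved a $q$-analogue for $t=0$ by a similar argument. Jarossay \cite{J} works with the conjugate $\Phi^{-1}e_1\Phi$ of a letter by a group-like non-commutative series. According to \cite[Remark 1.7]{OSY}, Theorems~\ref{main1} and \ref{main2} can also be deduced from his theory. Such series are used in \cite{HK} and \cite[\S3.1]{HST} as well. For the untruncated values at $t=0$, Hirose \cite{Hi} uses iterated integrals along a closed path, and Bachmann and Risan \cite[Lemma 3.7]{BR} use an identity of Kaneko and Zagier for cut operators on words.

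Formula \eqref{eq:idea}, which we have not seen elsewhere, removes the need for any such ingredient: it lets the proof for finite MZVs run on the symmetric side.

\begin{remark}
Besides that proof for finite MZVs, we borrow the following. Lemma~\ref{lem:product} is a version of the classical product formulas for harmonic sums \cite{Ho} and iterated integrals \cite{R}. Our proof of \eqref{eq:harmonic} is the one in \cite[\S2.3]{OSY}, based on Kontsevich's order. The plan of deducing Theorem~\ref{main1} from the admissibility of a certain element $W^\bullet$ is also taken from \cite{OSY}. There admissibility is checked by two separate expansions into words \cite[Proposition 2.4]{OSY}; we replace both by one application of the Leibniz rule. The derivation used for this is a standard one. It corresponds to differentiation in the regularization parameter $T$ of \cite{IKZ}, so our computation is a word-level form of the independence of $T$ found by Kaneko and Zagier (cf.\ \cite[Proposition 3.6]{BR}).

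Apart from the basic facts needed to define $\zeta^*$ and $\zeta^{\sh}$, everything we use is proved below.
\end{remark}

\subsection{Contents of this paper}
In \S\ref{subsec:prelim} we fix the algebraic notation and prove the two product formulas. Theorem~\ref{main1} is proved in \S\ref{subsec:limit}. We establish \eqref{eq:idea} in \S\ref{subsec:chains}, and then prove \eqref{eq:harmonic} in \S\ref{subsec:harmonic} and \eqref{eq:shuffle} in \S\ref{subsec:shuffle}. Section~\ref{sec:DSR} does not depend on \S\ref{subsec:limit}.

\section{The series expression}

\subsection{Preliminaries}\label{subsec:prelim}
In the free algebra $\bQ\langle x,y\rangle$, put $z_k\coloneqq yx^{k-1}$, and identify an index $\bk$ with the word $z_{\bk}\coloneqq z_{k_1}\cdots z_{k_r}$. Let $\frH^1$ be the span of all indices and $\frH^0$ that of the admissible ones, so that $\frH^1=\frH^0\oplus\frH^1y$. The \emph{harmonic product} $*$ and the \emph{shuffle product} $\sh$ are the bilinear products on $\frH^1$ with unit $1$ given by the recursions
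\begin{align}
vz_k*wz_l&=(v*wz_l)z_k+(vz_k*w)z_l+(v*w)z_{k+l},\label{eq:rec*}\\
vu\sh wu'&=(v\sh wu')u+(vu\sh w)u'\qquad(u,u'\in\{x,y\}).\label{eq:recsh}
\end{align}
For $\bullet\in\{*,\sh\}$, there is a unique $\bQ$-algebra homomorphism $Z^\bullet\colon(\frH^1,\bullet)\to\bR$ with $Z^\bullet(y)=0$ and $Z^\bullet(z_{\bk})=\zeta(\bk)$ for all admissible $\bk$ (see \cite{IKZ}). By definition, $\zeta^\bullet(\bk)\coloneqq Z^\bullet(z_{\bk})$ for every index $\bk$. We write $Z_M\colon\frH^1\to\bQ$ for the linear map $z_{\bk}\mapsto\zeta_M(\bk)$.

The coefficients $b\binom{\bk}{\bl}$ will always come from the binomial series
\begin{equation}\label{eq:binom}
\frac1{(t-\nu)^k}=(-1)^k\sum_{l\ge0}\binom{k+l-1}{l}\frac{t^l}{\nu^{k+l}},
\end{equation}
which holds for every unit $\nu$ of $\bQ\jump{t}$.

Let $K\coloneqq\bQ(\!(t)\!)$ and $\Gamma\coloneqq\bZ+\bZ t\subset K$. We order the additive group $\Gamma$ so that $t$ is infinitely large: $m+nt>0$ means that $n>0$, or that $n=0$ and $m>0$. The group algebra $K[\Gamma]$ consists of the finite sums $\sum_{\nu\in\Gamma}c_\nu X^\nu$ with $c_\nu\in K$, multiplied by the rule $X^\mu X^\nu=X^{\mu+\nu}$. For a finite set $E$ of positive elements of $\Gamma$, define $\bQ$-linear maps $H_E\colon\frH^1\to K$ and $L_E\colon\frH^1\to K[\Gamma]$ by $H_E(1)=L_E(1)=1$ and
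\[
H_E(z_{\bk})\coloneqq\sum_{\substack{\nu_1<\dots<\nu_r\\ \nu_j\in E\ (1\le j\le r)}}\bnu^{-\bk},
\qquad
L_E(z_{\bk})\coloneqq\sum_{\substack{0=\nu_0<\nu_1<\dots<\nu_r\\ \nu_j-\nu_{j-1}\in E\ (1\le j\le r)}}\bnu^{-\bk}X^{\nu_r},
\]
where $\bnu=(\nu_1,\dots,\nu_r)$. Both sums are finite.

\begin{lemma}\label{lem:product}
For $v,w\in\frH^1$, we have
\[
H_E(v*w)=H_E(v)H_E(w),\qquad L_E(v\sh w)=L_E(v)L_E(w).
\]
\end{lemma}

\begin{proof}
It is enough to treat two non-empty words. For the first formula we use induction on $\#E$; both sides vanish if $E$ is empty. Otherwise let $\sigma\coloneqq\max E$ and $H'\coloneqq H_{E\setminus\{\sigma\}}$. Then $H_E(vz_k)=H'(vz_k)+H'(v)\sigma^{-k}$, so \eqref{eq:rec*} gives
\begin{multline*}
H_E(vz_k*wz_l)=H'(vz_k*wz_l)+H'(v*wz_l)\sigma^{-k}\\
+H'(vz_k*w)\sigma^{-l}+H'(v*w)\sigma^{-k-l}.
\end{multline*}
Since $H'$ is multiplicative, the right-hand side factors as $H_E(vz_k)H_E(wz_l)$.

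For the second formula, write $L=L_E$, and let $\theta$ be the $K$-linear derivation of $K[\Gamma]$ with $\theta X^\nu=\nu X^\nu$. Put $f_x\coloneqq1$ and $f_y\coloneqq\sum_{\sigma\in E}X^\sigma$. Applying $\theta$ to the sum $L(z_{\bk})$ lowers $k_r$ by one. If $k_r=1$, the sum over the last gap $\nu_r-\nu_{r-1}$ then splits off as the factor $f_y$. Hence $\theta L(vu)=f_uL(v)$ for every word $vu\in\frH^1$ with last letter $u$. By \eqref{eq:recsh} and induction on the total length,
\[
\theta L(vu\sh wu')=f_uL(v)L(wu')+f_{u'}L(vu)L(w)=\theta\bigl(L(vu)L(wu')\bigr).
\]
Both $L(vu\sh wu')$ and $L(vu)L(wu')$ lie in the span of the $X^\nu$ with $\nu>0$. As $\theta$ is injective on this span, they are equal.
\end{proof}

\subsection{The limits of the truncated $\wcS$-MZVs}\label{subsec:limit}
Take $E=\{1,\dots,M-1\}$. Then $Z_M(w)$ equals $H_E(w)$, and it also equals the sum of the coefficients of $X^0,\dots,X^{M-1}$ in $L_E(w)$. For indices $\bh$ and $\bh'$ of depths $a$ and $c$, Lemma~\ref{lem:product} therefore gives
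\begin{equation}\label{eq:ZM}
Z_M(z_{\bh}\bullet z_{\bh'})=\sum\bmm^{-\bh}(\bmm')^{-\bh'}.
\end{equation}
Here the sum is over the integers $0=m_0<\dots<m_a$ and $0=m'_0<\dots<m'_c$ subject to $\max(m_a,m'_c)<M$ if $\bullet=*$, and to $m_a+m'_c<M$ if $\bullet=\sh$.

\begin{proof}[Proof of Theorem~\ref{main1}]
We extend products and linear maps from $\frH^1$ to $\frH^1\jump{t}$ in the usual way, with $t$ as a scalar. Put
\begin{gather*}
\tilde z_k\coloneqq(-1)^k\sum_{l\ge0}\binom{k+l-1}{l}z_{k+l}\,t^l,\\
A_i\coloneqq z_{k_1}\cdots z_{k_i},\qquad
B_i\coloneqq\tilde z_{k_r}\cdots\tilde z_{k_{i+1}},\qquad
W^\bullet\coloneqq\sum_{i=0}^rA_i\bullet B_i,
\end{gather*}
where $A_0=B_r=1$. Then
\[
Z^\bullet(W^\bullet)=\zeta^\bullet_{\wcS}(\bk),\qquad Z_M(W^\bullet)=\zeta^\bullet_{\wcS,M}(\bk).
\]
The first equality is Definition~\ref{def:S}, because $Z^\bullet$ is multiplicative. For the second, evaluate $Z_M(A_i\bullet B_i)$ by \eqref{eq:ZM}, writing $\bmm=(n_1,\dots,n_i)$ and $\bmm'=(-n_r,\dots,-n_{i+1})$. By \eqref{eq:binom} with $\nu=-n_j$, the factor $\tilde z_{k_j}$ contributes $(n_j+t)^{-k_j}$, so we obtain the $i$-th inner sum of Definition~\ref{def:trunc}. Since $Z_M(w)\to Z^\bullet(w)$ for $w\in\frH^0$, it remains to show that $W^\bullet\in\frH^0\jump{t}$.

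Define a linear map $\partial\colon\frH^1\to\frH^1$ by $\partial(wy)=w$ and $\partial(\frH^0)=0$. Its kernel is $\frH^0$. Applying $\partial$ to \eqref{eq:rec*} and \eqref{eq:recsh} shows that
\[
\partial(v\bullet w)=\partial v\bullet w+v\bullet\partial w
\]
for both products; the last term of \eqref{eq:rec*} is killed because $k+l\ge2$. The word $z_1=y$ occurs in $\tilde z_k$ only when $k=1$, and then with coefficient $-1$. Thus $\partial A_0=\partial B_r=0$ and, with Kronecker's delta,
\[
\partial A_i=\delta_{k_i,1}A_{i-1},\qquad \partial B_{i-1}=-\delta_{k_i,1}B_i\qquad(1\le i\le r).
\]
It follows that
\[
\partial W^\bullet=\sum_{i=1}^r\bigl(\partial A_i\bullet B_i+A_{i-1}\bullet\partial B_{i-1}\bigr)=0.\qedhere
\]
\end{proof}

\section{Truncated $\wcS$-MZVs as harmonic sums from $0$ to $t$}\label{sec:DSR}

\subsection{Definition and example}\label{subsec:chains}
Fix $M$, and let $E_M$ be the finite set \eqref{eq:EM} of positive elements of $\Gamma$.

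\begin{definition}
For $r\ge0$, let $C_r$ be the set of $\bnu=(\nu_1,\dots,\nu_r)\in\Gamma^r$ whose \emph{gaps} $\nu_{j+1}-\nu_j$ ($0\le j\le r$) all lie in $E_M$, where $\nu_0\coloneqq0$ and $\nu_{r+1}\coloneqq t$.
\end{definition}

\begin{proposition}\label{prop:chains}
For every index $\bk$ of depth $r$, we have
\[
\zeta^{\sh}_{\wcS,M}(\bk)=\sum_{\bnu\in C_r}\bnu^{-\bk}.
\]
Moreover, the entries $\nu_1,\dots,\nu_r$ of any $\bnu\in C_r$ are units of $\bQ\jump{t}$.
\end{proposition}

\begin{proof}
The gaps of $\bnu\in C_r$ add up to $t$, so exactly one of them involves $t$, say $\nu_{i+1}-\nu_i$. Hence
\[
\bnu=(n_1,\dots,n_i,\,n_{i+1}+t,\dots,n_r+t)
\]
for a unique $i\in\{0,\dots,r\}$ and unique integers $n_j$. Consider any tuple of this form, and put $n_0=n_{r+1}=0$ and $m\coloneqq n_i-n_{i+1}$. One of its gaps is $t-m$. The others are the integers $n_{j+1}-n_j$ ($j\ne i$), whose sum is $m$. So the tuple lies in $C_r$ if and only if these integers are positive and $m<M$, that is,
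\[
0<n_1<\dots<n_i,\qquad n_{i+1}<\dots<n_r<0,\qquad n_i-n_{i+1}<M.
\]
This is the range of summation in Definition~\ref{def:trunc}. In it $n_1,\dots,n_r$ are non-zero, which gives the second assertion.
\end{proof}

\begin{example}
For $M=3$ we have $E_M=\{1,2,t-2,t-1,t\}$. The gaps of an element of $C_2$ are $1$, $1$ and $t-2$ in some order, and
\[
\zeta^{\sh}_{\wcS,3}(k_1,k_2)=\frac1{1^{k_1}2^{k_2}}+\frac1{1^{k_1}(t-1)^{k_2}}+\frac1{(t-2)^{k_1}(t-1)^{k_2}}.
\]
\end{example}

\subsection{The harmonic relation}\label{subsec:harmonic}
For the other truncation, the set $E_M$ restricts the points instead of the gaps.

\begin{proof}[Proof of \eqref{eq:harmonic}]
The tuples $(n_1,\dots,n_i,n_{i+1}+t,\dots,n_r+t)$ in the definition of $\zeta^*_{\wcS,M}(\bk)$ are exactly the strictly increasing $r$-tuples in $E\coloneqq E_M\setminus\{t\}$. Hence $\zeta^*_{\wcS,M}(\bk)=H_E(z_{\bk})$, and Lemma~\ref{lem:product} applies.
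\end{proof}

\subsection{The shuffle relation}\label{subsec:shuffle}
Put $L\coloneqq L_{E_M}$ and $f\coloneqq\sum_{\sigma\in E_M}X^\sigma$. We denote the coefficient of $X^t$ in $F\in K[\Gamma]$ by $[X^t]F$.

\begin{proof}[Proof of \eqref{eq:shuffle}]
Let $\bk=(k_1,\dots,k_r)$ and $\bl=(l_1,\dots,l_s)$. By definition, $[X^t]\bigl(L(z_{\bk})fL(z_{\bl})\bigr)$ is the sum of $\bnu^{-\bk}\bmu^{-\bl}$ over the sequences $0=\nu_0<\dots<\nu_r$ and $0=\mu_0<\dots<\mu_s$ which have consecutive differences in $E_M$ and satisfy $t-\mu_s-\nu_r\in E_M$. These conditions say precisely that
\[
(\nu_1,\dots,\nu_r,\,t-\mu_s,\dots,t-\mu_1)\in C_{r+s}.
\]
Therefore
\begin{equation}\label{eq:glue}
[X^t]\bigl(L(z_{\bk})fL(z_{\bl})\bigr)
=\sum_{\bnu\in C_{r+s}}\frac1{\nu_1^{k_1}\cdots\nu_r^{k_r}\,(t-\nu_{r+1})^{l_s}\cdots(t-\nu_{r+s})^{l_1}}.
\end{equation}
By Proposition~\ref{prop:chains}, the case of an empty second index reads $[X^t]\bigl(L(z_{\bh})f\bigr)=\zeta^{\sh}_{\wcS,M}(\bh)$, for every index $\bh$. Together with Lemma~\ref{lem:product}, this shows that the left-hand side of \eqref{eq:glue} is
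\[
[X^t]\bigl(L(z_{\bk}\sh z_{\bl})f\bigr)=\zeta^{\sh}_{\wcS,M}(\bk\sh\bl).
\]
The right-hand side of \eqref{eq:glue} is a finite sum in which each $\nu_j$ is a unit of $\bQ\jump{t}$. Expanding its last $s$ factors by \eqref{eq:binom}, we get
\[
(-1)^{\wt(\bl)}\sum_{\bl'\in\bZ_{\ge0}^s}b\binom{\bl}{\bl'}\,t^{\wt(\bl')}
\sum_{\bnu\in C_{r+s}}\bnu^{-(\bk,\overline{\bl+\bl'})}.
\]
By Proposition~\ref{prop:chains}, the inner sum is $\zeta^{\sh}_{\wcS,M}(\bk,\overline{\bl+\bl'})$. This proves \eqref{eq:shuffle} and completes the proof of Theorem~\ref{main2}.
\end{proof}

\begin{remark}
Replace $t$ by a prime $p$ and $E_M$ by $\{1,\dots,p\}$. Then $C_r$ becomes the set of integer tuples $0<\nu_1<\dots<\nu_r<p$, and \eqref{eq:binom} converges $p$-adically. The argument above becomes the polylogarithm proof of the $p$-adic shuffle relation for the sums $\zeta_p(\bk)$. Thus the shuffle relations on the two sides of the refined Kaneko--Zagier conjecture \cite[Conjecture 4.3]{OSY} have the same proof.
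\end{remark}

\end{document}
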